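\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Trace inequalities]
{An elementary approach to $L^p$--$L^q$ trace inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascante, Ortega and Verbitsky
that characterizes the inequality
$$
\|T_Kf\|_{L^q(d\mu)}\le C\,\|f\|_{L^p(d\sigma)},
\qquad 0<q<p<\infty,\quad p>1,
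$$
by the membership of a Wolff potential of $\mu$ in $L^s(d\mu)$,
$s=\frac{q(p-1)}{p-q}$.

For dyadic kernels, a pointwise lemma replaces $T_K$ by a diagonal
operator on sequences. Sufficiency then follows from H\"older's
inequality, and necessity from one explicit test sequence. Radially
nonincreasing kernels are reduced to dyadic ones by pointwise estimates
on $2^n$ lattices. The argument is the same for all $q$, and the only
theorem it quotes is the Hardy--Littlewood maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the trace inequality
\begin{equation}\label{trace}
\|T_K[f\,d\sigma]\|_{L^q(d\mu)}\le C\,\|f\|_{L^p(d\sigma)},
\qquad f\in L^p(d\sigma),
\end{equation}
for an operator
$$
T_K[f\,d\sigma](x)=\int_{\R^n}K(x,y)\,f(y)\,d\sigma(y),
\qquad K(x,y)\ge0 .
$$
Throughout, $\mu$ and $\sigma$ are nonnegative Borel measures on $\R^n$,
$\sigma$ is locally finite, and
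$$
0<q<p<\infty,\qquad p>1,\qquad p'=\frac p{p-1},\qquad
s=\frac{q(p-1)}{p-q}.
$$
For dyadic and radially nonincreasing kernels, Cascante, Ortega and
Verbitsky \cite{cov06} characterized \eqref{trace} by the integrability
of a nonlinear potential. Our aim is an elementary proof of their
results in full generality.

The potentials in question go back to Hedberg and Wolff \cite{hw}, whose
inequality corresponds to $q=1$. The range $1\le q<p$ was treated by
duality in \cite{cov00}, \cite{cov04}. In \cite{cov06}, which covers all
$q$, sufficiency rests on the generalized Wolff inequality of
\cite{cov04} and the Carleson imbedding theorem. Necessity rests on
complex interpolation of discrete Littlewood--Paley spaces and a
multiplier theorem from \cite{v96}. For radial kernels, the proof of that
theorem has to be reworked with an average over translations of the
dyadic lattice.

Later work dealt with dyadic kernels that need not satisfy the
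oscillation condition stated below. For $q>1$, Tanaka \cite{tanaka} and
H\"anninen, Hyt\"onen and Li \cite{hhl} characterized \eqref{trace} by
means of stopping cubes. For $q<1$, H\"anninen and Verbitsky \cite{hv1}
found necessary conditions and sufficient conditions of Wolff type, which
coincide under the oscillation condition. Their theory is built on
Maurey's factorization theorem and on factorization in discrete
Littlewood--Paley spaces. None of these tools is needed here.

We first describe the dyadic result. Let $\cD$ be the lattice of
half-open dyadic cubes, let $r_Q$ be the side length of $Q$, and let
$K:\cD\to[0,\infty)$. Put
\begin{align*}
T_{K_\cD}[f\,d\sigma]
 &=\sum_{Q\in\cD}K(Q)\,\chi_Q\int_Qf\,d\sigma,\\
\overline K(Q)(x)
 &=\frac1{\sigma(Q)}\sum_{R\subset Q}K(R)\,\sigma(R)\,\chi_R(x),
\end{align*}
with $\overline K(Q)(x)=0$ if $\sigma(Q)=0$. Inclusions of cubes need not
be strict, and $0\cdot\infty=0$. The dyadic logarithmic bounded
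oscillation condition (DLBO) asks that, for some $A\ge 1$,
\begin{equation}\label{dlbo}
\sup_{x\in Q}\overline K(Q)(x)\le A\inf_{x\in Q}\overline K(Q)(x),
\qquad Q\in\cD .
\end{equation}
Write $\overline K(Q)$ for the infimum on the right. The dyadic Wolff
potential is
$$
\cW^\cD_{K,\sigma}[\mu]=\sum_{Q\in\cD}K(Q)\,\sigma(Q)\,
\big[\overline K(Q)\,\mu(Q)\big]^{p'-1}\chi_Q .
$$
Using $\int_Q\overline K(Q)(y)\,d\mu(y)$ inside the bracket, as in
\cite{cov04}, changes it by a factor of at most $A^{p'-1}$. The main
theorem of \cite{cov06} is proved in Section~\ref{discrete}.

\begin{theoremA}
If $(K,\sigma)$ satisfies {\rm(DLBO)}, then \eqref{trace} holds for
$T_{K_\cD}$ if and only if $\cW^\cD_{K,\sigma}[\mu]\in L^s(d\mu)$.
\end{theoremA}

Section~\ref{continuous} is devoted to its continuous counterpart. For a
positive, nonincreasing, lower semicontinuous function $k$ on
$(0,\infty)$, put
\begin{align*}
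T_k[f\,d\sigma](x)&=\int_{\R^n}k(|x-y|)\,f(y)\,d\sigma(y),\\
\overline k(r)(x)&=\frac1{\sigma(B(x,r))}
 \int_0^rk(t)\,\sigma(B(x,t))\,\frac{dt}t,\\
\cW_{k,\sigma}[\mu](x)&=\int_0^\infty k(r)\,\sigma(B(x,r))
 \Big(\int_{B(x,r)}\overline k(r)(y)\,d\mu(y)\Big)^{p'-1}\frac{dr}r,
\end{align*}
where $B(x,r)$ is the open ball. The logarithmic bounded oscillation
condition (LBO) reads
\begin{equation}\label{lbo}
\sup_{y\in B(x,r)}\overline k(r)(y)\le
A\inf_{y\in B(x,r)}\overline k(r)(y),\qquad x\in\R^n,\ r>0 .
\end{equation}

\begin{theoremB}
If $\sigma$ is doubling and $(k,\sigma)$ satisfies {\rm(LBO)}, then
\eqref{trace} holds for $T_k$ if and only if
$\cW_{k,\sigma}[\mu]\in L^s(d\mu)$.
\end{theoremB}

When $d\sigma=dx$, the function $\overline k(r)(x)$ does not depend on
$x$. Thus (LBO) is automatic, and Theorem~B takes the following form.

\begin{corollaryC}
Let $\overline k(r)=r^{-n}\int_0^rk(t)\,t^{n-1}\,dt$. Convolution with
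$k(|\cdot|)$ is bounded from $L^p(dx)$ to $L^q(d\mu)$ if and only if
$$
\int_0^\infty k(r)\,
\big[\overline k(r)\,\mu(B(\,\cdot\,,r))\big]^{\frac1{p-1}}\,
r^{n-1}\,dr\in L^s(d\mu).
$$
\end{corollaryC}

\noindent{\bf Remark 1.} The proof turns on the diagonal inequality
$\|Lg\|_{L^q(d\mu)}\le C\|Gg\|_{L^p(d\sigma)}$, with $L$ and $G$ as in
\eqref{LG}. Up to normalization, this is the inequality that is obtained
in \cite{cov06} by interpolation and then characterized by means of
\cite[Theorem 3(c)]{v96}. Our contribution is Lemma~\ref{main}, which
shows by two pointwise estimates that it is \emph{equivalent} to
\eqref{trace}, together with its direct solution.

\medskip
\noindent{\bf Remark 2.} Several devices below are borrowed.
Lemma~\ref{parts} is standard (see \cite{cov04}, \cite{hv1}).
Part (a) of Lemma~\ref{main} is a reverse Hardy inequality of Copson's
type \cite{copson}. The telescoping of the maximal function in part (b)
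appears in \cite{hv2}, and H\"older's inequality with auxiliary
coefficients is used for sufficiency in \cite{hv1}. Testing on powers of
partial sums is classical for weighted Hardy inequalities with $q<p$ (see
\cite{ss}). Absorbing a dilation of $k$ into a maximal function is an
idea from \cite{cov06}. Finally, the $2^n$ lattices come from the
well-known one-third trick (see, e.g., \cite{mei}).

\section{Discrete trace inequalities}\label{discrete}

In this section $\cD$ may be any dyadic lattice, including the shifted
ones of Section~\ref{continuous}. We abbreviate
$Tf=T_{K_\cD}[f\,d\sigma]$ and $W=\cW^\cD_{K,\sigma}[\mu]$. We denote by
$\|T\|\in[0,\infty]$ the best constant in \eqref{trace}, for which it is
enough to consider $f\ge0$. Set
$$
\lambda_Q=K(Q)\,\sigma(Q),\qquad
\rho_Q=\sum_{R\subset Q}\lambda_R\,\chi_R,\qquad
\Lambda_Q=\inf_Q\rho_Q=\overline K(Q)\,\sigma(Q),
$$
and $a_Q=\overline K(Q)\,\mu(Q)$. If $\av f_Q$ is the $\sigma$-average of
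$f$ on $Q$ (zero if $\sigma(Q)=0$), then
$$
Tf=\sum_Q\lambda_Q\,\av f_Q\,\chi_Q,\qquad
W=\sum_Q\lambda_Q\,a_Q^{p'-1}\chi_Q .
$$
Condition \eqref{dlbo} gives
\begin{equation}\label{chain}
\Lambda_Q\le\rho_Q(x)\le\rho_P(x)\le A\,\Lambda_P,
\qquad x\in Q\subset P .
\end{equation}
We shall use the dyadic maximal theorem: the function
$M^\cD f=\sup_Q\av{|f|}_Q\,\chi_Q$ satisfies
$\|M^\cD f\|_{L^p(d\sigma)}\le p'\,\|f\|_{L^p(d\sigma)}$.

Theorem~A is contained in the following estimate.

\begin{theorem}\label{thmdiscrete}
If $(K,\sigma)$ satisfies {\rm(DLBO)}, then
$$
c\,\|W\|_{L^s(d\mu)}^{1/p'}\le\|T\|\le
2A^2p'\,\|W\|_{L^s(d\mu)}^{1/p'},
$$
where $c>0$ depends only on $p$ and $q$.
\end{theorem}

We begin with summation by parts, to be applied along chains of cubes in
either direction.

\begin{lemma}\label{parts}
Let $\theta>0$, and let $(c_j)_{j\in\Z}$ be nonnegative numbers with
finite sum $S$. Put $S_j=\sum_{i\le j}c_i$. Then
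$\sum_{c_j>0}c_j\,S_j^{\theta-1}$ lies between $S^\theta$ and
$S^\theta/\theta$.
\end{lemma}

\begin{proof}
For $0\le u<1$ the quotient $(1-u^\theta)/(1-u)$ lies between $1$ and
$\theta$. So if $c_j>0$, then $S_j^\theta-S_{j-1}^\theta$ lies between
$c_jS_j^{\theta-1}$ and $\theta c_jS_j^{\theta-1}$. Now sum over $j$.
\end{proof}

Let $\cQ$ be the family of cubes with $\lambda_Q>0$ and
$\Lambda_Q<\infty$. Note that $\Lambda_Q\ge\lambda_Q$. To a sequence
$g=(g_Q)_{Q\in\cQ}$ of nonnegative numbers we attach two functions,
\begin{equation}\label{LG}
Lg=\sum_{Q\in\cQ}\lambda_Q\,g_Q\,\chi_Q,\qquad
Gg=\Big(\sum_{Q\in\cQ}\frac{\lambda_Q}{\Lambda_Q}\,g_Q^p\,
\chi_Q\Big)^{1/p}.
\end{equation}
The next lemma passes from sequences to functions and back. Neither $\mu$
nor $q$ appears in it.

\begin{lemma}\label{main}
Suppose that $(K,\sigma)$ satisfies {\rm(DLBO)}.

{\rm(a)} If $g$ is finitely supported, then $Lg\le2\,T(Gg)$.

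{\rm(b)} If $0\le f\in L^p(d\sigma)$ and $\cF\subset\cQ$ is finite, then
there is a sequence $g$ with
$$
T_\cF f:=\sum_{Q\in\cF}\lambda_Q\,\av f_Q\,\chi_Q\le2A\,Lg
\qquad\text{and}\qquad Gg\le A\,M^\cD f .
$$
\end{lemma}

\begin{proof}
(a) Let $b_Q=\lambda_Qg_Q^p/\Lambda_Q$, and let
$B_R=\sum_{Q\supset R}b_Q$ for $R\in\cD$. In this part $Q$ runs over the
support of $g$. Since $Gg\ge B_R^{1/p}$ on $R$,
$$
T(Gg)\ge V:=\sum_{R\in\cD}\lambda_R\,B_R^{1/p}\chi_R .
$$
Young's inequality gives
$g_Q\le\frac1{p'}B_Q^{1/p}+\frac1p\,g_Q^p\,B_Q^{-1/p'}$. Multiply by
$\lambda_Q\chi_Q$, sum, and use
$\lambda_Qg_Q^p\chi_Q=b_Q\Lambda_Q\chi_Q\le b_Q\rho_Q$. We obtain
$$
Lg\le\frac V{p'}+\frac1p\sum_Qb_Q\,B_Q^{-1/p'}\rho_Q
=\frac V{p'}+\frac1p\sum_{R\in\cD}\lambda_R\,\chi_R
\sum_{Q\supset R}b_Q\,B_Q^{-1/p'} .
$$
By Lemma~\ref{parts} with $\theta=1/p$, the inner sum is at most
$p\,B_R^{1/p}$. Hence $Lg\le2V$.

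(b) In this part $P$ runs over $\cF$ and $Q$ over $\cQ$. Let $m_P$ be the
largest average of $f$ over a member of $\cF$ containing $P$. Put
$\delta_P=m_P-m_{\widehat P}\ge0$, where $\widehat P$ is the smallest
member of $\cF$ strictly containing $P$; if there is none, put
$\delta_P=m_P$. For $Q\in\cF$ we have
$\sum_{P\supset Q}\delta_P=m_Q\ge\av f_Q$. Therefore
\begin{equation}\label{telescope}
h:=\sum_P\delta_P\,\chi_P\le M^\cD f,\qquad
T_\cF f\le\sum_P\delta_P\,\rho_P .
\end{equation}
We spread each increment $\delta_P$ over the subcubes of $P$, with a
damping factor:
$$
g_Q=\sum_{P\supset Q}\delta_P\,\frac{\Lambda_Q}{\Lambda_P},
\qquad Q\in\cQ .
$$
By \eqref{chain}, $\rho_P$ is finite, and every subcube $R$ of $P$ with
$\lambda_R>0$ belongs to $\cQ$. Using \eqref{chain} and then
Lemma~\ref{parts} with $\theta=2$, we get
$$
Lg=\sum_P\frac{\delta_P}{\Lambda_P}
\sum_{Q\subset P}\lambda_Q\Lambda_Q\chi_Q
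\ge\frac1A\sum_P\frac{\delta_P}{\Lambda_P}
\sum_{Q\subset P}\lambda_Q\,\rho_Q
\ge\frac1{2A}\sum_P\delta_P\,\frac{\rho_P^2}{\Lambda_P}.
$$
As $\rho_P^2\ge\Lambda_P\rho_P$, this and \eqref{telescope} give
$T_\cF f\le2A\,Lg$. Next, \eqref{chain} shows that $g_Q\le Ah$ on $Q$,
and so
$$
(Gg)^p\le(Ah)^{p-1}\sum_Q\frac{\lambda_Q}{\Lambda_Q}\,g_Q\,\chi_Q
=(Ah)^{p-1}\sum_P\delta_P\,\frac{\rho_P}{\Lambda_P}\le(Ah)^p .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiscrete}]
Let $\cQ_\mu$ be the family of cubes with $\lambda_Q>0$ and $\mu(Q)>0$.
The other cubes contribute to $Tf$, $Lg$ and $W$ only on a $\mu$-null
set. If $a_Q=\infty$ for some $Q\in\cQ_\mu$, then $W=\infty$ on $Q$, and
$\int(T\chi_Q)^q\,d\mu\ge\Lambda_Q^q\,\mu(Q)=\infty$. In that case all
terms of the theorem are infinite. We may thus assume that $0<a_Q<\infty$
for all $Q\in\cQ_\mu$; in particular $\cQ_\mu\subset\cQ$. Two identities
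will be used in both directions:
\begin{equation}\label{identities}
\frac{\mu(Q)}{a_Q}=\frac{\sigma(Q)}{\Lambda_Q}\quad(Q\in\cQ_\mu),
\qquad\qquad\frac1q=\frac1p+\frac1{p's}.
\end{equation}

\emph{Sufficiency.} Let $0\le f\in L^p(d\sigma)$, let $\cF\subset\cQ_\mu$
be finite, and take $g$ from Lemma~\ref{main}(b). By H\"older's
inequality for sums, $\mu$-almost everywhere
$$
Lg\le W^{1/p'}H^{1/p},\qquad
H=\sum_{Q\in\cQ_\mu}\frac{\lambda_Q}{a_Q}\,g_Q^p\,\chi_Q .
$$
The first identity in \eqref{identities} gives
$\int H\,d\mu\le\int(Gg)^p\,d\sigma$. By the second one and H\"older's
inequality for integrals,
\begin{align*}
\|T_\cF f\|_{L^q(d\mu)}
&\le2A\,\|W\|_{L^s(d\mu)}^{1/p'}\,\|Gg\|_{L^p(d\sigma)}\\
&\le2A^2p'\,\|W\|_{L^s(d\mu)}^{1/p'}\,\|f\|_{L^p(d\sigma)} .
\end{align*}
Letting $\cF$ increase to $\cQ_\mu$ proves the upper estimate.

\emph{Necessity.} Let $\cF\subset\cQ_\mu$ be finite and nonempty. For
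$Q\in\cF$ write
$$
w_Q=\lambda_Q\,a_Q^{p'-1},\qquad
W_Q=\sum_{R\in\cF,\ R\supset Q}w_R .
$$
Put $W_\cF=\sum_{Q\in\cF}w_Q\chi_Q$ and $J=\int W_\cF^s\,d\mu$, so that
$0<J<\infty$. Our test sequence is
$$
g_Q=a_Q^{p'-1}\,W_Q^{(s-1)/p}\quad(Q\in\cF),\qquad
g_Q=0\quad(Q\notin\cF).
$$
By \eqref{identities}, $(s-1)/p=s/q-1$. Lemma~\ref{parts}, with
$\theta=s/q$ and with $\theta=s$, yields
\begin{gather*}
Lg=\sum_{Q\in\cF}w_Q\,W_Q^{s/q-1}\chi_Q\ge\min(1,q/s)\,W_\cF^{s/q},\\
\int(Gg)^p\,d\sigma=\sum_{Q\in\cF}w_Q\,W_Q^{s-1}\mu(Q)
\le\max(1,1/s)\,J .
\end{gather*}
In the last line we used the first identity in \eqref{identities}.
Lemma~\ref{main}(a) gives
$\|Lg\|_{L^q(d\mu)}\le2\,\|T\|\,\|Gg\|_{L^p(d\sigma)}$. Thus
$c\,J^{1/q}\le\|T\|\,J^{1/p}$, that is, $c\,J^{1/(p's)}\le\|T\|$, with
$c=c(p,q)>0$. Letting $\cF$ increase to $\cQ_\mu$ proves the lower
estimate.
\end{proof}

\section{Continuous trace inequalities}\label{continuous}

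From now on $\sigma$ is doubling:
$$
0<\sigma(B(x,2r))\le D\,\sigma(B(x,r))<\infty,\qquad x\in\R^n,\ r>0 .
$$
Then balls and cubes of comparable size which intersect have comparable
measures, and $\sigma$ has no atoms. Moreover, the uncentered maximal
operator $Mf(x)=\sup_{B\ni x}\av{|f|}_B$, taken over balls, is bounded on
$L^p(d\sigma)$ \cite[Chapter I, \S3]{stein}. We write
$T_kf=T_k[f\,d\sigma]$ and denote by $\|T_k\|$ the best constant in
\eqref{trace}.

We work with the $2^n$ dyadic lattices
$$
\cD^\tau=\big\{2^j\big([0,1)^n+m+(-1)^j\tau\big):\
j\in\Z,\ m\in\Z^n\big\},\qquad\tau\in\{0,\tfrac13\}^n .
$$
Every ball of radius $2^j/6$ lies in a cube of side $2^j$ from one of
them. Indeed, in dimension one the endpoints of generation $j$ of the two
lattices are at least $2^j/3$ apart. So an open interval of length
$2^j/3$ avoids the endpoints of one of the two, and this applies in each
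coordinate.

For $c>0$ let $K_c(Q)=k(c\,r_Q)$. The operator and the potential
associated with $K_c$ on $\cD^\tau$ are denoted by $T^\tau_c$ and
$W^\tau_c$. The constants implied by $\lesssim$ and $\simeq$ depend only
on $n$, $p$, $q$, $A$, $D$ and $c$. All estimates are understood in
$[0,\infty]$.

We compare first the operators, and then the potentials.

\begin{proposition}\label{operators}
For every $\tau$ and every $c>0$, we have $\|T_k\|\simeq\|T^\tau_c\|$.
\end{proposition}

\begin{proof}
Fix $f\ge0$ and $x\in\R^n$. Let $Q_j\in\cD^\tau$ be the cube of side
$2^j$ containing $x$, and put
$$
m_j=\inf_{Q_j}Mf,\qquad U=\sum_{j\in\Z}k(c2^j)\,\sigma(Q_j)\,m_j .
$$
Since $M$ is bounded on $L^p(d\sigma)$, it suffices to show that
$$
T^\tau_cf(x)+T_kf(x)\lesssim U\lesssim
\min\big(T^\tau_c(Mf)(x),\,T_k(Mf)(x)\big).
$$
The ball $B_j=B(x,(2c+\sqrt n)2^j)$ contains $Q_j$, so that
$\int_{B_j}f\,d\sigma\le\sigma(B_j)\,m_j\lesssim\sigma(Q_j)\,m_j$. Both
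$T^\tau_cf(x)$ and $T_kf(x)$ are at most
$\sum_jk(c2^j)\int_{B_j}f\,d\sigma$; for $T_k$, split $\R^n\setminus\{x\}$
into the annuli $c2^j\le|x-y|<c2^{j+1}$. This gives the left inequality.

Clearly $U\le T^\tau_c(Mf)(x)$. Fix an integer $l\ge0$ with
$2^{-l}\sqrt n\le c$. The sets $E_j=Q_{j-l}\setminus Q_{j-l-1}$ are
disjoint, and $E_j\subset Q_j\cap B(x,c2^j)$. Also
$\sigma(E_j)\gtrsim\sigma(Q_j)$, because $E_j$ contains a cube of side
$2^{j-l-1}$. Hence
$$
T_k(Mf)(x)\ge\sum_jk(c2^j)\,\sigma(E_j)\,m_j\gtrsim U .
\qedhere
$$
\end{proof}

\begin{lemma}\label{potentials}
Suppose that $(k,\sigma)$ satisfies {\rm(LBO)}. Then $(K_c,\sigma)$
satisfies {\rm(DLBO)} on every $\cD^\tau$, with a constant depending only
on $n$, $A$, $D$ and $c$. Moreover, pointwise on $\R^n$,
$$
W^0_{2\sqrt n}\lesssim\cW_{k,\sigma}[\mu]\lesssim\sum_\tau W^\tau_{1/12}.
$$
\end{lemma}

\begin{proof}
Let $I(x,r)=\int_0^rk(t)\,\sigma(B(x,t))\,\frac{dt}t$. The substitution
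$t\mapsto2t$ shows that $I(x,r)\le I(x,2r)\le D\,I(x,r)$. For
$x\in R\in\cD^\tau$, the monotonicity of $k$ and the doubling condition
give
$$
\int_{cr_R}^{2cr_R}k(t)\,\sigma(B(x,t))\,\frac{dt}t
\lesssim K_c(R)\,\sigma(R)\lesssim
\int_{cr_R/2}^{cr_R}k(t)\,\sigma(B(x,t))\,\frac{dt}t .
$$
Summing over the cubes $R$ with $x\in R\subset Q$, we find that
$\sigma(Q)\,\overline{K_c}(Q)(x)\simeq I(x,r_Q)$. Consequently,
\begin{equation}\label{kbar}
\overline{K_c}(Q)(x)\simeq\overline k(r)(x)
\quad\text{if}\quad x\in Q,\quad r_Q/12\le r\le2\sqrt n\,r_Q .
\end{equation}
For $r=\sqrt n\,r_Q$ we have $Q\subset B(x,r)$, and so \eqref{lbo}
implies (DLBO). Using \eqref{lbo} once more, we see that for $x$ and $r$
as in \eqref{kbar}, the integrand that defines $\cW_{k,\sigma}[\mu](x)$
with respect to $dr/r$ is comparable to
\begin{equation}\label{integrand}
k(r)\,\sigma(Q)\,\big[\overline{K_c}(Q)\,\mu(B(x,r))\big]^{p'-1}.
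\end{equation}

For the lower estimate, take $c=2\sqrt n$ and $x\in Q\in\cD^0$. If
$\sqrt n\,r_Q<r\le2\sqrt n\,r_Q$, then $k(r)\ge K_c(Q)$ and
$B(x,r)\supset Q$. So \eqref{integrand} is at least the term of
$W^0_c(x)$ indexed by $Q$. Integrate over this range of $r$ and sum over
$Q$.

For the upper estimate, take $c=1/12$. Given $j\in\Z$, choose $\tau$ and
$Q\in\cD^\tau$ of side $2^j$ with $B(x,2^j/6)\subset Q$. If
$2^j/12<r\le2^j/6$, then $k(r)\le K_c(Q)$ and $B(x,r)\subset Q$. So
\eqref{integrand} is at most the term of $W^\tau_c(x)$ indexed by $Q$.
Integrate over this range of $r$ and sum over $j$.
\end{proof}

We can now prove Theorem~B, and with it Corollary~C, in quantitative
form.

\begin{theorem}\label{thmcontinuous}
If $\sigma$ is doubling and $(k,\sigma)$ satisfies {\rm(LBO)}, then
$$
\|T_k\|\simeq\|\cW_{k,\sigma}[\mu]\|_{L^s(d\mu)}^{1/p'},
$$
with constants depending only on $n$, $p$, $q$, $A$ and $D$.
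\end{theorem}

\begin{proof}
By Lemma~\ref{potentials}, Theorem~\ref{thmdiscrete} applies to each
$T^\tau_c$. Together with Proposition~\ref{operators}, it gives
$\|W^\tau_c\|_{L^s(d\mu)}\simeq\|T_k\|^{p'}$ for every $\tau$, both for
$c=2\sqrt n$ and for $c=1/12$. The pointwise estimates of
Lemma~\ref{potentials} and the quasi-triangle inequality in $L^s(d\mu)$
now yield
$$
\|T_k\|^{p'}\lesssim\|\cW_{k,\sigma}[\mu]\|_{L^s(d\mu)}
\lesssim\sum_\tau\|W^\tau_{1/12}\|_{L^s(d\mu)}\lesssim\|T_k\|^{p'} .
\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{cov00} C. Cascante, J. M. Ortega and I. E. Verbitsky,
\emph{Trace inequalities of Sobolev type in the upper triangle case},
Proc. London Math. Soc. (3) {\bf 80} (2000), 391--414.

\bibitem{cov04} C. Cascante, J. M. Ortega and I. E. Verbitsky,
\emph{Nonlinear potentials and two weight trace inequalities for general
dyadic and radial kernels}, Indiana Univ. Math. J. {\bf 53} (2004),
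845--882.

\bibitem{cov06} C. Cascante, J. M. Ortega and I. E. Verbitsky,
\emph{On $L^p$--$L^q$ trace inequalities}, J. London Math. Soc. (2)
{\bf 74} (2006), 497--511.

\bibitem{copson} E. T. Copson, \emph{Note on series of positive terms},
J. London Math. Soc. {\bf 3} (1928), 49--51.

\bibitem{hhl} T. S. H\"anninen, T. P. Hyt\"onen and K. Li,
\emph{Two-weight $L^p$-$L^q$ bounds for positive dyadic operators:
unified approach to $p\le q$ and $p>q$}, arXiv:1412.2593.

\bibitem{hv1} T. S. H\"anninen and I. E. Verbitsky,
\emph{Two-weight $L^p\to L^q$ bounds for positive dyadic operators in the
case $0<q<1\le p<\infty$}, arXiv:1706.08657.

\bibitem{hv2} T. S. H\"anninen and I. E. Verbitsky,
\emph{On two-weight norm inequalities for positive dyadic operators},
arXiv:1809.10800.

\bibitem{hw} L. I. Hedberg and Th. H. Wolff,
\emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier
(Grenoble) {\bf 33} (1983), 161--187.

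\bibitem{mei} T. Mei, \emph{BMO is the intersection of two translates of
dyadic BMO}, C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 1003--1006.

\bibitem{ss} G. Sinnamon and V. D. Stepanov,
\emph{The weighted Hardy inequality: new proofs and the case $p=1$},
J. London Math. Soc. (2) {\bf 54} (1996), 89--101.

\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable
Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ.
Press, Princeton, 1993.

\bibitem{tanaka} H. Tanaka, \emph{A characterization of two weight trace
inequalities for positive dyadic operators in the upper triangle case},
arXiv:1302.4164.

\bibitem{v96} I. E. Verbitsky, \emph{Imbedding and multiplier theorems
for discrete Littlewood--Paley spaces}, Pacific J. Math. {\bf 176}
(1996), 529--556.

\end{thebibliography}

\end{document}
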